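\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\ii}{\mathfrak i}
\newcommand{\m}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\WW}{\mathbb W}
\newcommand{\TT}{\mathbb T}
\newcommand{\al}{\alpha}
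\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\der}{\partial}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Bethe ansatz for quantum Hitchin systems]
{Bethe ansatz for quantum Hitchin systems, rigid reductions, and opers with reducible monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum Hitchin system, Bethe ansatz, Wakimoto modules, Miura opers, maximal subbundles}
\subjclass[2020]{81R12 (14H60, 14H70, 17B67)}

\begin{abstract}
Let $X$ be a compact Riemann surface of any genus with marked points, and let $G$ be a simple group. We extend the Bethe ansatz from genus zero and one to the quantum Hitchin Hamiltonians of $X$. Every solution of the Bethe ansatz equations on $X$ gives an eigenfunction in closed form, defined on an \'etale cover of an open set in the moduli space of parabolic $G$-bundles. It is obtained by differentiating an exponential divided by the theta function of a rigid Borel reduction. Its eigenvalue is the Miura oper of the solution. With two or more marked points, it is nonzero for generic weights.

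For $\slt$, genus at least two, and finite-dimensional modules at the marked points, the Hamiltonians become commuting matrix differential operators on the Jacobian of $X$. We prove that they generate the coordinate ring of the variety of opers with trivial local monodromy and reducible global monodromy, and that their Bethe eigenfunctions are nonzero and complete.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g$ with marked points $z_1,\dots,z_n$, let $G$ be the adjoint group of a simple Lie algebra $\g$, and let $\la_1,\dots,\la_n$ be weights. The {\it quantum Hitchin Hamiltonians} of A.\,Beilinson and V.\,Drinfeld \cite{BD} are commuting twisted differential operators on the moduli space of $G$-bundles on $X$ with flags at the marked points. A joint eigenvalue of these operators is an oper for the Langlands dual group.

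For $g=0$ they are the Gaudin Hamiltonians, and for $g=1$ the quadratic ones are the KZB operators. In both cases the Bethe ansatz produces explicit eigenfunctions \cite{FFR,FV,FG}. For $g=1$ and $\g=\slt$, D.\,Thompson and A.\,Varchenko \cite{TV} matched Bethe eigenfunctions with second order operators having multiplicative solutions, on the model of the genus zero theory \cite{MTV}, and counted them asymptotically. The elliptic formulas rest on the splitting of a general bundle into line bundles. For $g\geq2$ a general bundle is stable and does not split. In this paper we construct the Bethe ansatz for every $g$ and every $G$.

\medskip
The splitting is replaced by a {\it rigid reduction}, that is, a reduction to a Borel subgroup which has no infinitesimal deformations and is unobstructed. Its position relative to the flags at the marked points is prescribed. By Theorem \ref{thm exist}, rigid reductions exist for all $X$ and $G$ as soon as $n\geq1$.

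The Bethe ansatz equations are conditions on a connection $u$ on $X$ with simple poles at the points $z_a$ and at additional points $t_1,\dots,t_m$, see \eqref{BAE}. To $u$ we assign a multivalued function $\Phi$ of a bundle with a rigid reduction. It is an exponential factor divided by the theta function of the normal bundle of the reduction. We then modify the bundle infinitesimally at $t_1,\dots,t_m$, let the reduction follow, and differentiate:
\begin{equation}\label{intro}
\Psi=\sum_{\beta_1,\dots,\beta_m}e^{(t_1)}_{\beta_1,-1}\cdots e^{(t_m)}_{\beta_m,-1}
\big(c^{(t_1)}_{\beta_1}\cdots c^{(t_m)}_{\beta_m}\,\Phi\big).
\end{equation}
Here the $\beta_j$ are positive roots, the $e_{\beta,-1}$ are elements of the loop algebra, and the $c_\beta$ are explicit polynomials in the position of the reduction.

Our main result, Theorem \ref{thm main}, says that $\Psi$ is an eigenfunction of all quantum Hitchin Hamiltonians, and that the eigenvalue is the Miura transform of $u$. By Theorem \ref{thm nonzero}, $\Psi\neq0$ if the weight at a point where the reduction is in general position is generic. The function $\Psi$ is an algebraic function times the exponential of an integral of an algebraic one-form, just like Hermite's solution of the Lam\'e equation.

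\medskip
For $\g=\slt$ and $g\geq2$ we determine exactly what the Bethe ansatz produces. Put irreducible modules with highest weights $m_a$ at the points $z_a$, and let $\sum_am_a=2m+2g-2$. A general rank two bundle of degree $g-1$ has $2^g$ line subbundles of degree zero, see \cite{Ho}, and these are its rigid reductions. So the bundle is described by a point of the Jacobian and an extension class. Sections holomorphic in the extension class form a vector bundle $\W$ on an open part of the Jacobian, of rank
\begin{equation}\label{rank}
R=\text{the coefficient of $q^m$ in}\quad(1-q)^{2-2g}\prod_{a=1}^n(1+q+\dots+q^{m_a}).
\end{equation}
The Hamiltonians act on $\W$ as commuting $R\times R$ differential operators in $g$ variables. We call the algebra $\B$ that they generate the {\it dynamical Bethe algebra} of $X$. For $g=1$ the number $R$ is the dimension of the zero weight subspace, on which the algebra of \cite{TV} acts.

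Let $\Sigma$ be the variety of opers with exponents $-m_a/2$ and $m_a/2+1$ at $z_a$, no logarithms, and reducible monodromy. Theorem \ref{thm complete} says that
\[
\B\cong\C[\Sigma].
\]
It also says that $g$ suitable Hamiltonians have $2^gR$ independent eigenfunctions with given general eigenvalues, and that Bethe eigenfunctions form a basis of their span. The Bethe eigenfunctions are never zero, see Theorem \ref{thm bloch}.

The variety $\Sigma$ has dimension $g$, while all opers with these exponents form a space of dimension $3g-3+n$. Thus the Bethe ansatz does not reach a general oper, and by Theorem \ref{thm complete} neither does any other section of $\W$. For $\g\neq\slt$ we do not prove completeness, and we do not prove that $\Psi\neq0$ when all weights are integral.

\medskip
The use of Wakimoto modules and of their singular vectors is due to B.\,Feigin, E.\,Frenkel, N.\,Reshetikhin \cite{FFR}; see \cite{F1,F2} for the role of Miura opers. The closest work in higher genus is by B.\,Enriquez and G.\,Felder \cite{EF1,EF2}. They rewrite the KZB operators in terms of correlation functions of nilpotent currents twisted by a point of the Jacobian, obtain commuting operators at the critical level, and find integral solutions of the $\slt$ equations in that parametrization. Our eigenfunctions are functions of the bundle itself, on an open set of moduli. Extensions of line bundles were used as coordinates in higher genus by K.\,Gaw\c{e}dzki \cite{Ga}. The theory of geometric Eisenstein series \cite{BG,CCGR} relates reducible local systems to Borel reductions at the level of categories, and formula \eqref{intro} can be regarded as an explicit counterpart. Commuting matrix operators with poles on a theta divisor were constructed in a different way by A.\,Nakayashiki \cite{Na}.

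The main new step is Theorem \ref{thm inter}. It embeds the calculus of Wakimoto modules into functions on the moduli space, by a computation involving only first order operators.

\medskip
Section \ref{sec pre} recalls Wakimoto modules and the Hamiltonians. Rigid reductions and the function $\Phi$ are studied in Section \ref{sec rigid}, and the eigenfunctions are constructed in Section \ref{sec BA}. From Section \ref{sec sl2} on, $\g=\slt$. In Section \ref{sec asy} we find solutions of the Bethe ansatz equations in a limit, following the idea of the count in \cite{TV}. Completeness is proved in Section \ref{sec compl}.

\section{Preliminaries}\label{sec pre}

\subsection{Notation}
Let $\g=\n_-\oplus\h\oplus\n$, with positive roots $\Delta_+$, simple roots $\al_i$, root vectors $e_\al\in\n$, and half-sum of positive roots $\rho$. Let $N$, $B$, $B_+$ be the subgroups with Lie algebras $\n$, $\bb=\n_-\oplus\h$, $\h\oplus\n$. For $\xi\in\bb$ let $\bar\xi$ be its component in $\h$. We identify $\n$ with the $\bb$-module $\g/\bb$ and write $\tr$ for the trace in this module. Let $\kappa$ be $-1/2$ times the Killing form. Then
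\begin{equation}\label{traces}
\tr\xi=2\langle\rho,\bar\xi\rangle,\qquad \tr\xi\eta=-\kappa(\xi,\eta),\qquad \xi,\eta\in\bb.
\end{equation}

Let $S\subset X$ be a finite nonempty set containing all $z_a$, with a local coordinate $s$ centered at each of its points. Put $\OO=\bigoplus_{x\in S}\C[[s]]$ and $\K=\bigoplus_{x\in S}\C((s))$, and let $\Res$ be the sum of the coefficients of $s^{-1}$. The affine algebra $\hat\g$ at the critical level is the central extension of $\g(\K)$ by the cocycle $\Res\kappa(\xi',\eta)$. The central element always acts as $1$. For $\xi\in\g$ we write $\xi_k$ or $\xi_k^{(x)}$ for $\xi s^k$ placed at $x$.

\subsection{Bethe ansatz equations}
A {\it Cartan connection} $u$ assigns to each local coordinate a meromorphic $\h^*$-valued function, in such a way that $(u-\rho f'/f)\,ds$ is a global one-form for one, and hence every, nonzero meromorphic one-form $f\,ds$. Its residues add up to $(2g-2)\rho$. Its {\it Miura transform} $\chi(u)$ is the oper for the dual group defined by $\der_s+p_{-1}-u(s)$, where $p_{-1}$ is the principal nilpotent element, see \cite{F2}.

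\begin{defn}
Let $u$ have at most simple poles. Suppose that it has residues $\nu_a$ at $z_a$, and that its other poles $t_1,\dots,t_m$ have residues $-\al_{i_1},\dots,-\al_{i_m}$. We call $u$ a solution of the Bethe ansatz equations if at every $t_j$
\begin{equation}\label{BAE}
u=-\frac{\al_{i_j}}s+u_j+O(s),\qquad\langle u_j,\al_{i_j}^\vee\rangle=0.
\end{equation}
\end{defn}

These conditions do not depend on the coordinates, and they say that $\chi(u)$ is regular at the points $t_j$. A connection with given poles and residues is unique up to adding a form $\mu\in H^0(X,K)\otimes\h^*$, where $K$ is the canonical bundle. For $g=1$ one recovers the equations of \cite{FV,TV}.

\subsection{Wakimoto modules}
Use the coordinates $\ga=(\ga_\al)$ on $N\subset G/B$ given by $n=\exp(-\sum\ga_\al e_\al)$. An element $\xi\in\g$ acts on functions by
\[
\frac d{d\epsilon}\Big|_{\epsilon=0}f(e^{-\epsilon\xi}nB)=\sum_\al P^\al_\xi(\ga)\frac{\der f}{\der\ga_\al}.
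\]
The polynomial $P^\beta_{e_\al}-\delta_{\al\beta}$ has no constant term, and it is zero unless $\beta$ has greater height than $\al$. For $\xi\in\bb$ we have $P_\xi(\ga)=-\xi\ga+O(\ga^2)$.

Put $\ga_\al(s)=\sum_{k\geq0}\ga_{\al,k}s^k$. Let $F=\C[\ga_{\al,k}]$ be the ring of functions on $N(\C[[s]])$. For $u\in\h^*((s))$ the Wakimoto module is the space $\WW_u=\C[a_{\al,k}]_{k<0}\otimes F$ with the action of $\hat\g$ constructed in \cite{FF}. We need the following facts, see \cite[Chapters 6 and 8]{F3} and \cite[Lemma 2]{FFR}.

\begin{thm}[\cite{FF,FFR,F3}]\label{thm wak}\hfill
\begin{enumerate}
\item[(i)] Let $\xi\in\g((s))$, and write $P^\al_{\xi(s)}(\ga(s))=\sum_kP_{\al,k}s^k$. For $f\in F$ we have
\begin{equation}\label{wak}
\xi f=\sum_{\al,\,k<0}a_{\al,k}P_{\al,k}f+\sum_{\al,\,k\geq0}P_{\al,k}\frac{\der f}{\der\ga_{\al,k}}+q_\xi f,
\end{equation}
where $q_\xi\in F$. If $\xi\in\n((s))$, then $q_\xi=0$. If $\xi\in\bb((s))$, then $q_\xi$ has constant term $\Res\langle u,\bar\xi\rangle$.
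\item[(ii)] The action map $U(s^{-1}\n[s^{-1}])\otimes F\to\WW_u$ is an isomorphism. It identifies the PBW filtration with the filtration by degree in the $a_{\al,k}$.
\item[(iii)] If $u=\nu/s+O(1)$, then $\C[\ga_{\al,0}]$ is annihilated by $s\g[[s]]$. It is the contragredient Verma $\g$-module with highest weight $\nu$ and highest vector $1$.
\item[(iv)] The center of the completed enveloping algebra is the algebra of functions on opers on the punctured disc, and it acts on $\WW_u$ by evaluation at $\chi(u)$.
\item[(v)] Write $\Ad(n(0))e_{\al_i}=\sum_\beta c_\beta e_\beta$, with $c_\beta\in F$. If $u=-\al_i/s+u_0+O(s)$ and $\langle u_0,\al_i^\vee\rangle=0$, then $\g[[s]]$ annihilates the vector $\sum_\beta e_{\beta,-1}c_\beta$.
\end{enumerate}
\end{thm}

Part (ii) holds because, modulo lower degree, the operators $e_{\al,k}$ with $k<0$ are obtained from the $a_{\al,k}$ by a unitriangular substitution over $F$. The vector in (v) is, up to sign, the vector $e^R_{i,-1}|0\rangle$ of \cite{F2}.

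\subsection{Hamiltonians}
Let $\M_S$ be the space of pairs $(E,\tau)$, where $E$ is a $G$-bundle on $X$ and $\tau$ is a trivialization of $E$ on the formal discs at the points of $S$. The loop group acts on the right by regluing. The resulting vector fields $\xi\in\g(\K)$ span the tangent spaces, and the stabilizer of $(E,\tau)$ is $\g_\out=H^0(X-S,\g_E)$.

Let $\LL$ be the pull-back of a square root of the canonical bundle of $\Bun_G$; a local choice is enough for us. The algebra $\hat\g$ acts on $\LL$ by first order operators, extending the natural action of $\g(\OO)$, see \cite{BD,FB}. All sections of $\LL$ below are holomorphic and depend on a finite jet of $\tau$.

\begin{lem}\label{lem fiber}
Let $d+A$ be a connection on $E|_{X-S}$, written in the trivialization $\tau$. Then $\xi\in\g_\out$ acts on the fiber of $\LL$ at $(E,\tau)$ by $\Res\kappa(A,\xi)$.
\end{lem}

\begin{proof}
For $\xi,\eta\in\g_\out$ the commutator of the two operators acts on the fiber by zero. So $[\xi,\eta]$ acts by $-\Res\kappa(\xi',\eta)$. This equals $\Res\kappa(A,[\xi,\eta])$, by the residue theorem for $\kappa(d\xi+[A,\xi],\eta)$. Since $X-S$ is affine, $\g_\out=[\g_\out,\g_\out]$.
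\end{proof}

Fix Weyl group elements $w_1,\dots,w_n$. Put $w_x=w_a$ for $x=z_a$ and $w_x=1$ for the other points of $S$. Let $I_x\subset G(\C[[s]])$ be the preimage of $w_xB_+w_x^{-1}$, and let $\ii_x$ be its Lie algebra.

A {\it wave function with weights} $\la_1,\dots,\la_n$ is a germ of a section of $\LL$ on which $\ii_{z_a}$ acts by the character $w_a\la_a$, and which is annihilated by $\g[[s]]$ at all other points of $S$. This is a local section of a twisted line bundle on the stack of $G$-bundles with flags at $z_1,\dots,z_n$. The notion does not depend on $S$, and the $w_a$ only fix the way the flags are written in the trivialization.

The center of the enveloping algebra at a point $x\neq z_a$ preserves wave functions. The operators so obtained are the quantum Hitchin Hamiltonians. They commute \cite{BD,FB}. A wave function is an {\it eigenfunction with eigenvalue an oper $\chi$} if, for every $x\neq z_a$, the center at $x$ acts on it by evaluation at $\chi$.

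\section{Rigid reductions}\label{sec rigid}

\subsection{Definition and existence}
Let $\R_S$ be the space of pairs $(\mathcal P,\tau)$, where now $\mathcal P$ is a $B$-bundle. It maps to $\M_S$. Its tangent spaces are spanned by $\bb(\K)$, with stabilizer $\bb_\out=H^0(X-S,\bb_{\mathcal P})$. Let $\N=(\g/\bb)_{\mathcal P}$ be the normal bundle of the reduction.

Put $H=\n(\K)=\g(\K)/\bb(\K)$ and $H_\out=H^0(X-S,\N)\subset H$. Let $H_+=H\cap\bigoplus_x\ii_x$. At the point $x$ it is spanned by the vectors $s^ke_\al$ with $k\geq\epsilon_\al$, where $\epsilon_\al=0$ if $\al\in w_x\Delta_+$ and $\epsilon_\al=1$ otherwise. Let $H_-$ be the span of the remaining vectors $s^ke_\al$. Let $\N'\subset\N$ be the subsheaf with completed stalks $H_+$.

\begin{defn}
A point of $\R_S$ is rigid if $H^0(X,\N')=H^1(X,\N')=0$, that is, if $H=H_+\oplus H_\out$.
\end{defn}

Let $N_S$ be the group with Lie algebra $H_+$. At a rigid point we have $\g(\K)/\g_\out=\bb(\K)/\bb_\out\oplus H_+$. Hence the map
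\begin{equation}\label{chart}
\R_S\times N_S\to\M_S,\qquad(p,n)\mapsto p\cdot n^{-1},
\end{equation}
is a local isomorphism there. It is the pull-back of an \'etale map between the corresponding finite-dimensional stacks of bundles with flags. The component of $n$ at a point $x$ records the position of the reduction in the trivialization at $x$. It is invariant under $I_y$ for $y\neq x$.

\begin{thm}\label{thm exist}
If $n\geq1$, then there is $w_1$ such that $\R_S$ has rigid points for $w_2=\dots=w_n=1$.
\end{thm}

\begin{proof}
We adapt an argument of \cite{HN}. The stack $\Bun_B$ is smooth with countably many components, and $\Bun_B\to\Bun_G$ is a submersion exactly where $H^1(\N)=0$. By Sard's theorem there is a bundle $E$ all of whose reductions have $H^1(\N)=0$. Reductions exist, since $E$ is generically trivial. Choose one with $\deg\N$ minimal, and let $Y$ be the component containing it in the space of sections of $E/B\to X$.

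The variety $Y$ is smooth of dimension $k=\dim H^0(\N)$. It is projective: a limit of sections is a section plus vertical curves, and vertical curves have positive degree, contradicting minimality. The evaluation map $Y\to E_{z_1}/B$ is finite. Indeed, if it contracted a curve $C$, then an ample bundle on $E/B$ would have degree zero on $C\times\{x\}$ for every $x$, and all sections in $C$ would coincide.

So the image of $Y$ has positive intersection with some Schubert class of codimension $k$. By Kleiman's theorem \cite{Kl}, for a general flag at $z_1$ the evaluation map meets the corresponding Schubert cell transversally. At an intersection point choose a trivialization in which the reduction is $B$ and the flag is $w_1B_+w_1^{-1}$. Transversality says that $H^0(\N)\to H^0(\N/\N')$ is bijective. So $\N'$ has no cohomology.
\end{proof}

\subsection{Szeg\H{o} kernel}
At a rigid point $H_\out$ is the graph of a linear map $Z:H_-\to H_+$. Write the action of $\xi\in\bb(\K)$ on $H$ in blocks. The block $\xi_{-+}:H_+\to H_-$ has finite rank. The vector field $\xi$ moves $H_\out$ by $1-\epsilon\xi$, so the derivative of $Z$ along $\xi$ is
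\begin{equation}\label{riccati}
\xi(Z)=Z\xi_{--}+Z\xi_{-+}Z-\xi_{+-}-\xi_{++}Z.
\end{equation}

Let $\G(x,y)$ be the Szeg\H{o} kernel of $\N'$. It is the unique section of $\N'\boxtimes(\N'^*\otimes K)$ with a simple pole on the diagonal of the form
\[
\G(x,y)=\Big(\frac1{x-y}+r(x,y)\Big)dy.
\]
The element of $H_\out$ with polar part $\eta\in H_-$ is $\Res_y\G(x,y)\eta(y)$. Hence $\Tr(\xi_{-+}Z)=\Res\tr(\xi\,r(s,s))$, when both $\xi$ and $r$ are written in the frame $s^{\epsilon_\al}e_\al$ of $\N'$.

From now on $r=r(s,s)$ is computed in the frame $e_\al$ of $\N$. The change of frame adds $\operatorname{diag}(\epsilon_\al)/s$ to $r$, and $\sum_\al\epsilon_\al\al=\rho-w_x\rho$. Therefore
\begin{equation}\label{ell}
\Res\tr(\xi r)=\Tr(\xi_{-+}Z)+\sum_a\langle\rho-w_a\rho,\bar\xi_{a,0}\rangle,
\end{equation}
where $\xi_{a,0}$ is the coefficient of $s^0$ in $\xi$ at $z_a$.

\subsection{The function $\Phi$}
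Let $u$ be a Cartan connection with at most simple poles, all contained in $S$, and with residue $\nu_x$ at $x$.

\begin{lem}\label{lem Phi}
Near a rigid point of $\R_S$ there is a nonzero section $\Phi$ of $\LL$, unique up to a constant, such that
\begin{equation}\label{Phi}
\xi\Phi=\phi(\xi)\,\Phi,\qquad\phi(\xi)=\Res\big(\langle u,\bar\xi\rangle+\tr(\xi r)\big),\qquad\xi\in\bb(\K).
\end{equation}
Extend $\Phi$ to $\M_S$ by $N_S$-invariance, using \eqref{chart}. Then $\ii_x$ acts on $\Phi$ by the character $\nu_x+\rho-w_x\rho$.
\end{lem}

\begin{proof}
We show that the operators $\xi-\phi(\xi)$ define a flat connection. By \eqref{ell}, $\phi(\xi)$ differs from $\Tr(\xi_{-+}Z)$ by a character of $\bb(\K)$. In $\xi\phi(\eta)-\eta\phi(\xi)$, computed by \eqref{riccati}, the terms quadratic in $Z$ cancel, and the linear terms give $\Tr([\xi,\eta]_{-+}Z)$. Thus
\[
\xi\phi(\eta)-\eta\phi(\xi)-\phi([\xi,\eta])=\Tr(\xi_{-+}\eta_{+-}-\eta_{-+}\xi_{+-})=-\Res\tr(\xi'\eta).
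\]
The last trace is the same in the frames of $\N$ and $\N'$, because the matrices are triangular. By \eqref{traces} the right-hand side is the cocycle of $\hat\g$. So the operators $\xi-\phi(\xi)$ form a representation of $\bb(\K)$.

It remains to see that $\bb_\out$ acts on the fiber by zero. Choose a connection $d+A$ on $\mathcal P|_{X-S}$. By Lemma \ref{lem fiber} and \eqref{traces}, for $\xi\in\bb_\out$ we need the vanishing of the sum of the residues of
\begin{equation}\label{form}
\big(\langle u,\bar\xi\rangle+\tr\xi(r+A)\big)\,ds.
\end{equation}
Under a change of frame $b$, the matrices $r$ and $A$ are conjugated and acquire the terms $-b^{-1}b'$ and $b^{-1}b'$. For a one-form $f\,ds$, both $(r+f'/2f)\,ds$ and $(u-\rho f'/f)\,ds$ are independent of the coordinate. By \eqref{traces} the two corrections cancel in \eqref{form}. So \eqref{form} is a holomorphic one-form on $X-S$, and the residue theorem applies.

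Let $\psi$ denote the stated character of $\ii_x$. If $\xi\in\ii_x\cap\bb(\K)$, then $\xi_{-+}=0$ and $\phi(\xi)=\psi(\xi)$. So the sections $(\xi-\psi(\xi))\Phi$, $\xi\in\ii_x$, all vanish on $\R_S$. Their span is preserved by $H_+$. Hence all their derivatives along $N_S$ vanish on $\R_S$, and they are zero.
\end{proof}

The section $\Phi$ does not change when a regular point of $u$ is added to $S$, since its pull-back satisfies \eqref{Phi} for vector fields spanning the tangent spaces. Adding a holomorphic form $\mu$ to $u$ multiplies $\Phi$ by the exponential of the linear function of the induced torus bundle that corresponds to $\mu$ under Serre duality.

\begin{lem}\label{lem pole}
Let $\theta$ be a local equation of the theta divisor $\det R\Gamma(X,\N')=0$ at any point of the same component of $\R_S$. Then $\theta\Phi$ continues to that point as a holomorphic nowhere vanishing section.
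\end{lem}

\begin{proof}
This is the standard variation formula, cf.\ \cite[Section 3]{SW}. For large $k$, the function $\theta$ is the determinant of the projection $\varpi:H_\out\cap s^{-k}H_+\to s^{-k}H_+/H_+$ in a holomorphic basis of the source. Along $\xi$ this map varies by $-\xi_{-+}Z\varpi+C\varpi+\varpi C'$. Here $C$ and $C'$ are holomorphic matrices, coming from $\xi_{--}$ and from the variation of the basis. Hence $\xi\ln\theta+\Tr(\xi_{-+}Z)$ is holomorphic, and so are the coefficients of the equations for $\theta\Phi$.
\end{proof}

\section{Bethe eigenfunctions}\label{sec BA}

\subsection{Wakimoto modules as spaces of functions}
Let $\F$ be the $\hat\g$-module of germs of sections of $\LL$ at the image of a rigid point. Let $S'=\{x\in S\mid w_x=1\}$, and let $\K'$, $\OO'$, $\hat\g'$ be the parts of $\K$, $\OO$, $\hat\g$ supported on $S'$. Let $\WW$ be the tensor product over $S'$ of the Wakimoto modules of the expansions of $u$. We now write $F\subset\WW$ for the tensor product of the rings $F$. By \eqref{chart}, its elements are functions on $\M_S$.

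Put $\uu=\bigoplus_{x\in S'}s^{-1}\n[s^{-1}]$. Using Theorem \ref{thm wak}(ii), define
\[
\pi:\WW\to\F,\qquad\pi(Df)=D(f\Phi),\qquad D\in U(\uu),\ f\in F.
\]
The map $f\mapsto f\Phi$ commutes with $\n(\OO')$, so $\pi$ commutes with $\n(\K')$. At a point $x\notin S'$, the algebra $\ii_x$ acts on the image of $\pi$ by the character of Lemma \ref{lem Phi}.

\begin{thm}\label{thm inter}
The map $\pi$ is a homomorphism of $\hat\g'$-modules.
\end{thm}

We first prove the statement on the subspace $F$.

\begin{lem}\label{lem first}
We have $\pi(\xi f)=\xi(f\Phi)$ for all $\xi\in\hat\g'$ and $f\in F$.
\end{lem}

\begin{proof}
Put $\delta(\xi,f)=\xi(f\Phi)-\pi(\xi f)$. For $\zeta\in\n(\OO')$ we have $\zeta\delta(\xi,f)=\delta([\zeta,\xi],f)+\delta(\xi,\zeta f)$. The remaining components of $H_+$ annihilate $\delta(\xi,f)$. So it suffices to prove that all the sections $\delta(\xi,f)$ vanish on $\R_S$. They are zero for $\xi\in\n(\K')$, and we may assume that $\xi\in\bb(\K')$.

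Fix a point $p\in\R_S$ and put $\langle v\rangle=\pi(v)(p)/\Phi(p)$ for $v\in\WW$. Let $\m\subset F$ be the ideal of the origin. The field $\xi$ is tangent to $\R_S$, where $f$ equals $f(0)$. So we must prove that
\begin{equation}\label{goal}
\langle\xi f\rangle=\phi(\xi)f(0).
\end{equation}

Let $\eta\in\uu\subset H_-$. Since $\eta+Z\eta\in H_\out$, the vector $\eta$ is congruent to $-Z\eta$ modulo $\g_\out+\bb(\K)$. Hence
\begin{equation}\label{deriv}
\langle\eta f\rangle=-df_0(Z\eta),\qquad f\in\m,
\end{equation}
where $df_0$ is the differential of $f$ at the origin. By \eqref{wak}, for $f\in\m$ and $k<0$,
\[
e_{\al,k}f-a_{\al,k}f\ \in\ \m+\sum_{\beta,\ l<0}a_{\beta,l}\,\m f,
\]
where $\beta$ runs over the roots of greater height than $\al$. Descending induction on the height shows that $\langle a_{\al,k}\m^2\rangle=0$. It follows that \eqref{deriv} also holds with $a_{\al,k}f$ on the left, for $\eta=e_{\al,k}$.

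Now apply \eqref{wak} to $\xi\in\bb(\K')$. All the coefficients $P_{\al,k}$ lie in $\m$, and their linear parts are the coordinates of $-\xi\ga$. Therefore
\[
\langle\xi f\rangle=f(0)\Big(\Res\langle u,\bar\xi\rangle+\sum_{\al,\,k<0}\langle a_{\al,k}P_{\al,k}\rangle\Big).
\]
The term $\langle a_{\al,k}P_{\al,k}\rangle$ is the coefficient of $e_{\al,k}$ in $\xi Ze_{\al,k}$. These terms add up to $\Tr(\xi_{-+}Z)$. Since $\xi$ is supported on $S'$, formula \eqref{ell} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm inter}]
Let $U$ be the enveloping algebra of $\hat\g'$ with the central element set to $1$. Consider the $U$-linear maps
\[
\pi_1:U\otimes F\to\WW,\quad D\otimes f\mapsto Df,\qquad
\pi_2:U\otimes F\to\F,\quad D\otimes f\mapsto D(f\Phi).
\]
Let $\mathcal J$ be the submodule generated by the elements of $\ker\pi_1$ of order at most one in $U$. By Lemma \ref{lem first}, both maps vanish on $\mathcal J$.

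By Theorem \ref{thm wak}(i),(ii), every $\xi\otimes f$ is congruent modulo $\mathcal J$ to an element of $(\C+\uu)\otimes F$. In a monomial $\xi_1\cdots\xi_k\otimes f$, apply this to the last factor and move the new factor from $\uu$ to the left. The move creates only terms of lower order. Repeating this $k$ times and using induction on $k$, we get $U\otimes F=\mathcal J+U(\uu)\otimes F$.

On $U(\uu)\otimes F$ we have $\pi_2=\pi\pi_1$ by definition. So $\pi_2=\pi\pi_1$ everywhere. Since $\pi_1$ is onto, $\pi$ is $U$-linear.
\end{proof}

\subsection{Formula for eigenfunctions}

\begin{thm}\label{thm main}
Let $X$ and $G$ be arbitrary. Let $u$ be a solution of the Bethe ansatz equations with residues $\nu_a=w_a(\la_a+\rho)-\rho$. At any rigid point, define $\Psi$ by \eqref{intro}, where $\Phi$ is given by Lemma \ref{lem Phi} and $c^{(t_j)}_\beta$ is the function of Theorem \ref{thm wak}(v) for the point $t_j$ and the root $\al_{i_j}$. Then $\Psi$ is a wave function with weights $\la_1,\dots,\la_n$. It satisfies the eigenvalue equations of all quantum Hitchin Hamiltonians, with eigenvalue $\chi(u)$.
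\end{thm}

\begin{proof}
Let $x\neq z_a$ be any point, and let $S$ contain $x$ and all $t_j$. Let $v\in\WW$ be the tensor product of the vectors of Theorem \ref{thm wak}(v) at the points $t_j$ and of the vectors $1$ at the other points of $S'$. Then $\Psi=\pi(v)$.

By Theorem \ref{thm inter} and Theorem \ref{thm wak}(iii),(v), the section $\Psi$ is annihilated by $\g[[s]]$ at every point of $S$ other than the $z_a$. It has the required character at the points $z_a\in S'$. At the remaining $z_a$ it has the character $\nu_a+\rho-w_a\rho=w_a\la_a$. So $\Psi$ is a wave function. By Theorem \ref{thm inter} and Theorem \ref{thm wak}(iv), the center at $x$ acts on it by evaluation at $\chi(u)$.
\end{proof}

The coefficients of \eqref{Phi} and the ratio $\Psi/\Phi$ are rational functions on $\R_S\times N_S$. In this sense $\Psi$ is given in closed form.

\subsection{Nonvanishing}

\begin{thm}\label{thm nonzero}
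Suppose that for some $a$ we have $w_a=1$ and the Verma module with highest weight $\la_a$ is irreducible. Then $\Psi\neq0$.
\end{thm}

\begin{proof}
The vector $1$ at $z_a$ generates the $\g$-module $\C[\ga_{\al,0}]$. If $\Psi=0$, then $\pi$ also vanishes on the vector obtained from $v$ by putting $l^m$ at $z_a$, where $l$ is any linear form in the $\ga_{\al,0}$. Evaluate at a point of $\R_S$. In \eqref{intro} we now apply $m$ first order operators to a section that vanishes to order $m$. Since $c^{(t_j)}_\beta$ has constant term $1$ for $\beta=\al_{i_j}$ and $0$ otherwise, \eqref{deriv} gives the value
\begin{equation}\label{value}
(-1)^m\,m!\;\Phi\prod_{j=1}^ml\big(\G(z_a,t_j)\,e_{\al_{i_j}}\big).
\end{equation}
So it suffices to show that no vector $\G(z_a,t_j)e_{\al_{i_j}}$ vanishes identically on $\R_S$.

Add a point $x$ to $S$, and take $\xi=h^{(x)}_{-1}$ with $h\in\h$ regular. By \eqref{riccati}, the derivative of $\G(z_a,t_j)$ along $\xi$ is $\G(z_a,x)\,h\,\G(x,t_j)$. The determinants of the two outer factors have poles at $x=z_a$ and $x=t_j$ respectively. So this matrix is invertible for general $x$.
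\end{proof}

By Theorem \ref{thm exist}, for $n\geq2$ one can always take $w_2=1$. Solutions of \eqref{BAE} with any prescribed $i_1,\dots,i_m$ exist for $g\geq2$, see the remark in Section \ref{sec asy}.

\section{Special case $\g=\slt$}\label{sec sl2}

From now on $\g=\slt$ with basis $e,h,f$, the genus is $g\geq2$, and all $w_a=1$. We regard weights as numbers. Let $V=\bigotimes_aV_{m_a}$ be a tensor product of irreducible modules with highest weights $m_a\geq1$, where
\[
\sum_{a=1}^nm_a=2m+2g-2,\qquad m\in\mathbb Z_{\geq0}.
\]
We work with rank two bundles having a fixed determinant $\Lambda$ of degree $g-1$. This does not change the local theory. It makes $\LL$ globally defined, together with the vector bundle $\mathcal V$ associated with $V^*$ at the marked points. Germs of sections of $\LL\otimes\mathcal V$ are the same as $\g(\OO)$-equivariant maps $V\to\F$.

An oper is an operator $\der^2-T$ acting on $(-1/2)$-densities, and
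\[
\chi(u)=(\der-u/2)(\der+u/2),\qquad T=u^2/4-u'/2.
\]
Let $\TT(x)$ be the Hamiltonian with eigenvalue $T(x)$. It is given by the Sugawara element, and it depends on a local coordinate at $x$. It is a second order operator whose symbol is a nonzero multiple of $\det\varphi(x)$, where $\varphi$ is the Higgs field.

\subsection{Dynamical Bethe algebra}
Let $J$ be the Jacobian of $X$. A reduction of degree zero is an extension
\[
0\to L\to E\to\Lambda L^{-1}\to0,\qquad L\in J.
\]
Its normal bundle $\N=\Lambda L^{-2}$ has degree $g-1$. It is rigid if and only if $L$ lies in the complement $J^\circ$ of the pull-back of the Riemann theta divisor. The extension classes $b\in H^1(\N^{-1})$ form a vector bundle $\mathbb H\to J$ of rank $2g-2$, and the stack of such reductions is $\mathbb H/\C^\times$. Over $J^\circ$ it is \'etale over the stack of bundles.

For open $O\subset J^\circ$, let $\W(O)$ be the space of holomorphic sections of $\LL\otimes\mathcal V$ on $(\mathbb H|_O)/\C^\times$. The operators $\TT(x)$ act on the sheaf $\W$. The {\it dynamical Bethe algebra} $\B$ is the algebra of endomorphisms of $\W$ generated by $1$ and the $\TT(x)$, $x\neq z_a$.

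\begin{lem}\label{lem W}
The sheaf $\W$ is a vector bundle of rank $R$, see \eqref{rank}. The operator $\TT(x)$ acts on it as a second order differential operator with scalar symbol $c\,\mu(x)^2$, where $\mu\in H^0(X,K)=T^*J$ and $c\neq0$.
\end{lem}

\begin{proof}
Locally over $J$, an equivariant bundle on $\mathbb H$ is the pull-back of its restriction to the zero section. By Lemma \ref{lem fiber}, the automorphism $h$ of a split bundle acts on the fiber of $\LL$ with weight $2\deg\N=2g-2$. Linear functions of $b$ have weight $2$. So an invariant section is a polynomial in $b$, and the fiber of $\W$ is isomorphic to
\[
\bigoplus_{k=0}^m\Sym^kH^1(\N^{-1})^*\otimes V[2g-2+2k]^*,
\]
where $V[\nu]$ is the subspace of weight $\nu$. Its dimension is $R$.

Let $y$ be a local function on $J$ with differential $\mu$. The double commutator $[[\TT(x),y],y]$ is a scalar function on $\mathbb H/\C^\times$, so it does not depend on $b$. At $b=0$ the covector $dy$ is a diagonal Higgs field proportional to $\mu h$. This gives the symbol.
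\end{proof}

A {\it Bloch function} is a holomorphic section of $\W$ on the preimage of $J^\circ$ in the universal cover of $J$, on which the period lattice acts by a character. This preimage is connected, so all germs of a nonzero Bloch function are nonzero.

\subsection{Opers with reducible monodromy}
Let $\Op$ be the affine space of opers that are regular outside the marked points and satisfy $T=m_a(m_a+2)/4s^2+O(s^{-1})$ at $z_a$. Let $\Sigma\subset\Op$ consist of the opers that have no logarithmic solutions at the $z_a$ and have a nonzero solution $\psi$ which analytic continuation multiplies by constants.

Such an oper is $\chi(u)$ for $u=-2\psi'/\psi$. The residue of $u$ is $-2$ at the zeros of $\psi$ outside the marked points, and it is $m_a$ or $-m_a-2$ at $z_a$. A second solution is $\psi\int\psi^{-2}ds$, so the form $\psi^{-2}ds$ has no residues. Conversely, a Cartan connection with these properties defines a point of $\Sigma$.

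If all residues at the $z_a$ equal $m_a$, then $u$ has $m$ other poles, and the condition on $\psi^{-2}ds$ is \eqref{BAE}. We then call $\chi(u)$ a {\it Bethe oper}.

This description shows that $\Sigma$ and the set of Bethe opers are constructible. The set $\Sigma$ is closed in the usual topology, because monodromy depends continuously on the oper. Hence $\Sigma$ is a closed algebraic subvariety of $\Op$.

\begin{lem}\label{lem sing}
Let $u=-(k+1)/s+\sum_{j\geq0}u_js^j$, where $k\geq1$, and suppose that $\Res\psi^{-2}=0$. Then $v=e_{-1}^k1\in\WW_u$ is annihilated by $s\g[[s]]$ and generates the irreducible $\g$-module with highest weight $k-1$.
\end{lem}

\begin{proof}
The operator $[f_1,e_{-1}]=-h_0-2$ acts on $1$ by $k-1$. Hence $f_1v=0$. Also $e_0v=0$, so $v$ is a singular vector of weight $k-1$. We must show that $f_0^kv=0$.

Extend the notation by $a_j=\der/\der\ga_j$ for $j\geq0$ and $\ga_j=-\der/\der a_j$ for $j<0$. Put $\ga(s)=\sum\ga_js^j$ and $a(s)=\sum a_js^{-j-1}$. The Wakimoto formulas are $e_j=a_j$ and $f_0=\Res(u\ga-{:}\ga^2a{:})$. The vector $f_0^kv$ is annihilated by all $e_j$, $j\geq0$, and has weight $-k-1$. So it is a multiple of $1$.

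Let $[w]$ be the coefficient of $1$ in $w\in\WW_u$, and put $y=\sum_{j<0}\ga_js^j$. For a power series $Q$ in the coefficients of $y$,
\[
[Qf_0w]=\big[\big(\Res(uy)\,Q+\der_{y^2}Q\big)w\big],
\]
where $\der_{y^2}$ is the derivation $y\mapsto y^2$. Solving the resulting first order equation in $\epsilon$ gives
\[
[e^{\epsilon f_0}w]=\big[\exp\big(-\Res u\ln(1-\epsilon y)\big)w\big].
\]
For $w=a_{-1}^k$ only the term $\ga_{-1}/s$ of $y$ matters, and the exponential becomes $\exp\sum_{j\geq1}u_{j-1}(\epsilon\ga_{-1})^j/j$. Since $\psi^{-2}=s^{-k-1}\exp\sum_{j\geq1}u_{j-1}s^j/j$, we obtain $[f_0^kv]=(-1)^k(k!)^2\Res\psi^{-2}=0$.
\end{proof}

\subsection{Bloch eigenfunctions}

\begin{thm}\label{thm bloch}
Every point $\chi(u)$ of $\Sigma$ is the eigenvalue of a nonzero Bloch function $\Psi_u$. For a Bethe oper, the value of $\Psi_u$ on the highest vector of $V$ is $e_{-1}^{(t_1)}\cdots e_{-1}^{(t_m)}\Phi$.
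\end{thm}

\begin{proof}
At a pole of $u$ with residue $-k-1<0$ take the vector of Lemma \ref{lem sing}. At the other points of $S$ take $1$. The tensor product of these vectors generates a copy of $V$ in $\WW$. Let $\Psi_u$ be the restriction of $\pi$ to it. As in Theorem \ref{thm main}, it satisfies the eigenvalue equations for $\chi(u)$.

On the rigid part of $\R_S$, the components of $\Psi_u$ are regular functions times $\Phi$. By Lemma \ref{lem pole}, $\theta\Phi$ continues along all paths in $\R_S$, with scalar monodromy. The fibers of $\R_S\to J$ are connected, and their fundamental groups are generated by orbits of the diagonal tori at the points of $S$. These tori act on $\Phi$ with integral weights. So the monodromy factors through $\pi_1(J)$, and $\Psi_u$ is a Bloch function.

To show that $\Psi_u\neq0$ we find its pole on the theta divisor. Take a point $p\in\R_S$ over a general point of that divisor. Then $H^0(\N)$ is spanned by a section $\sigma$, and $H^0(K\N^{-1})$ is spanned by a section $\varphi$ with no zeros in $S$. Moreover, $d\theta$ is a nonzero multiple of $\sigma\varphi\in H^0(K)$, see \cite[Chapter IV]{ACGH}.

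The Jacobian of \eqref{chart} is $\theta$ times a unit. At $(p,1)$ the cokernel of the differential is dual to $\varphi$. The kernel is spanned by a vector $Y$ which moves the reduction by $\sigma$, and hence moves $L$ by a nonzero multiple of $b\sigma\in H^1(\OO_X)$. So $Y\theta$ is a nonzero multiple of $\langle b,\sigma^2\varphi\rangle$. By Serre duality we can choose $b$ with $Y\theta\neq0$.

By Cramer's rule, the vector field $e_{-1}^{(x)}$ lifts through \eqref{chart} to $\theta^{-1}Y_x$, where $Y_x$ is holomorphic and its value at $(p,1)$ is a nonzero multiple of $\varphi(x)Y$. Call a section {\it of type $k$} if it is $\theta^{-k}$ times a holomorphic section not vanishing at $(p,1)$. For $k>0$, the operator $e_{-1}^{(x)}$ takes type $k$ to type $k+2$. By Lemma \ref{lem pole}, $\Phi$ has type $1$. The value of $\Psi_u$ on the highest vector is obtained from $\Phi$ by applying such operators, so it is nonzero.
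\end{proof}

\begin{rem}
Let all $m_a=1$, let $\chi(u)$ be a Bethe oper, and let $v_I$ be obtained from the highest vector of $V$ by applying $f$ in the factors $a_1,\dots,a_m$. The computation of \eqref{value} gives, on $\R_S$,
\[
\Psi_u(v_I)=(-1)^m\,\Phi\sum_{\sigma\in S_m}\prod_{j=1}^m\G(z_{a_j},t_{\sigma(j)}).
\]
In genus one the components of this form are the only ones, and this is the shape of the Bethe eigenfunction in \cite{FV,TV}. For $g\geq2$ there are also components on vectors of higher weight, which are polynomial in $b$.
\end{rem}

\section{Asymptotics of solutions of the Bethe ansatz equations}\label{sec asy}

Fix points $x_1,\dots,x_g$, different from the $z_a$, such that evaluation $H^0(X,K)\to\C^g$ at these points is an isomorphism. Fix local coordinates there. Let $\mu_c$ be the holomorphic form with values $c=(c_1,\dots,c_g)$.

\begin{thm}\label{thm count}
There is a nonempty open set $\Omega\subset\C^g$ such that, for each $E\in\Omega$, at least $2^gR$ distinct Bethe opers satisfy $T(x_i)=E_i$ for $i=1,\dots,g$.
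\end{thm}

\begin{proof}
Choose $d\in\C^g$ with nonzero coordinates such that each of the $2^g$ forms $\mu_{(\pm d_1,\dots,\pm d_g)}$ has $2g-2$ simple zeros, none of them at a marked point. This is possible since the canonical system has no base points.

Let $u_t$ be the Cartan connection with residues $m_a$ at $z_a$ and $-2$ at $t_j$, normalized by $u_t(x_i)=0$. After its polar parts are subtracted, it depends holomorphically on $t$, even when poles collide. We look for solutions of the form
\[
u=\hbar^{-2}\mu_c+u_t\qquad\text{with}\qquad T(x_i)=\hbar^{-4}d_i^2/4,
\]
for small $\hbar>0$. The last conditions read $c_i^2=d_i^2+O(\hbar^2)$. Fix one of the $2^g$ limits of $c$, and let $\mu$ be the corresponding form.

Divide the $m$ points $t_j$ into clusters, one at each $z_a$ and one at each zero of $\mu_c$. The cluster at $z_a$ is to have at most $m_a$ points. There are $R$ choices for the sizes of the clusters. In a local coordinate centered at the cluster, put $t_j=\hbar^2\zeta_j$ in the first case and $t_j=\hbar\zeta_j$ in the second. Multiply the equations \eqref{BAE} by $\hbar^2$ and $\hbar$ respectively. They become holomorphic at $\hbar=0$, where they separate into the systems
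\[
\mu(0)+\frac{m_a}{\zeta_j}=\sum_{l\neq j}\frac2{\zeta_j-\zeta_l},\qquad\qquad
\mu'(0)\,\zeta_j=\sum_{l\neq j}\frac2{\zeta_j-\zeta_l}.
\]
These are the classical Stieltjes systems. For a cluster of size $k$ they say that $y=\prod_j(\zeta-\zeta_j)$ satisfies the Laguerre or the Hermite equation,
\[
\zeta y''-(\mu(0)\zeta+m_a)y'+k\mu(0)y=0,\qquad y''-\mu'(0)\zeta y'+k\mu'(0)y=0.
\]
Each of the two operators is bijective on polynomials of degree less than $k$. So each equation has a unique monic solution of degree $k$, and this solution is nondegenerate. In the first equation the coefficients of $y$ satisfy
\[
(k-j)\mu(0)\,y_j=(j+1)(m_a-j)\,y_{j+1},
\]
so $y(0)\neq0$ for $k\leq m_a$. In both cases the roots of $y$ are regular points of the equation, and hence they are simple.

At $\hbar=0$ the Jacobian matrix of the whole system in the unknowns $(c,\zeta)$ is block triangular and invertible. The implicit function theorem gives $2^gR$ distinct connections $u$ for small $\hbar$.

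We claim that their opers are distinct for small $\hbar$. Suppose that two of them, $u$ and $\tilde u$, with leading forms $\mu$ and $\tilde\mu$, give the same oper for a sequence $\hbar\to0$. The nonzero one-form $\omega=u-\tilde u$ then satisfies
\[
\omega'/\omega=(u+\tilde u)/2.
\]
Along a loop avoiding the clusters we have $d\ln(\omega/\mu)=\hbar^{-2}(\mu+\tilde\mu)/2+o(\hbar^{-2})$. The periods of the left-hand side are imaginary. So all periods of $\mu+\tilde\mu$ are imaginary, and $\tilde\mu=-\mu$.

Hence $\hbar^2\omega\to2\mu$ on a small circle around a zero of $\mu$, and $\omega$ has a zero inside that circle. But all residues of $(u+\tilde u)/2$ inside the circle are negative, a contradiction.

Finally, fix a small $\hbar$ and let $d$ vary in a small neighborhood. The solutions persist, and their opers remain distinct.
\end{proof}

\begin{rem}
The Hermite clusters also give solutions of \eqref{BAE} for any $\g$ when $g\geq2$. Fix any $\nu_a$ and $i_j$ with $\sum\nu_a-\sum\al_{i_j}=(2g-2)\rho$. Take a general $\mu\in H^0(X,K)\otimes\h^*$, and put all the points $t_j$ with $i_j=i$ in one cluster at a zero of $\langle\mu,\al_i^\vee\rangle$. The rescaled equations are the same as above.
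\end{rem}

\section{Completeness of the Bethe ansatz}\label{sec compl}

\begin{thm}\label{thm complete}
Let $\g=\slt$ and $g\geq2$.
\begin{enumerate}
\item[(i)] The assignment $\TT(x)\mapsto T(x)$ is an isomorphism $\B\cong\C[\Sigma]$. In particular, an oper is the eigenvalue of a nonzero local section of $\W$ if and only if it belongs to $\Sigma$.
\item[(ii)] The variety $\Sigma$ has pure dimension $g$, and the Bethe opers are dense in it. The map $(T(x_1),\dots,T(x_g)):\Sigma\to\C^g$ is finite of degree $2^gR$.
\item[(iii)] For $E$ in a Zariski open dense subset of $\C^g$, the local solutions of the system
\begin{equation}\label{system}
\TT(x_i)\Psi=E_i\Psi,\qquad i=1,\dots,g,
\end{equation}
at any point of $J^\circ$ form a space of dimension $2^gR$, with a basis of Bethe eigenfunctions.
\item[(iv)] At every smooth point $\chi(u)$ of $\Sigma$, the local eigenspace of $\B$ is spanned by $\Psi_u$.
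\end{enumerate}
\end{thm}

\begin{proof}
Put $\TT_i=\TT(x_i)$. By Lemma \ref{lem W}, in suitable linear coordinates on $J$ we have $\TT_i=\der_i^2+{}$lower order terms. Fix $L\in J^\circ$. Let $\mathsf M$ be the space of linear functionals on germs of sections of $\W$ at $L$ that depend on a finite jet. It is a $\B$-module, filtered by order. The associated graded space is $\C[\der_1,\dots,\der_g]\otimes\W_L^*$, on which $\TT_i$ acts as $\der_i^2$. Hence $\mathsf M$ is a free module of rank $2^gR$ over the polynomial ring $\mathsf A=\C[\TT_1,\dots,\TT_g]$.

The space of formal solutions of \eqref{system} is dual to the fiber of $\mathsf M$ at $E$. So it has dimension $2^gR$ for every $E$. For $E\in\Omega$, Theorems \ref{thm bloch} and \ref{thm count} provide $2^gR$ nonzero Bethe eigenfunctions in this space, with distinct eigenvalues. They form a basis.

Let $Q$ be a polynomial in the operators $\TT(x)$, and let $\bar Q\in\C[\Op]$ be the same polynomial in the functions $T(x)$. Every element of $\C[\Op]$ arises in this way. Suppose that $\bar Q$ vanishes on all Bethe opers. Then the matrix of $Q$ on the free $\mathsf A$-module $\mathsf M$ vanishes at all points of $\Omega$, so it is zero. As $L$ is arbitrary, $Q=0$ in $\B$. Conversely, if $Q$ acts by zero on $\mathsf M$ for a single $L$, then $\bar Q$ vanishes on $\Sigma$, by Theorem \ref{thm bloch}. This proves (i), the density of the Bethe opers, and the faithfulness of the $\B$-module $\mathsf M$.

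Thus $\B\subset\operatorname{End}_{\mathsf A}\mathsf M$ is a finite torsion-free $\mathsf A$-module. So $\Sigma\to\C^g$ is finite, and each component of $\Sigma$ maps onto $\C^g$. By Theorem \ref{thm bloch}, distinct points of a fiber give independent solutions of \eqref{system}. So every fiber has at most $2^gR$ points, with equality over $\Omega$. This proves (ii).

The Bethe opers form a dense constructible subset of $\Sigma$. Hence a general fiber consists of $2^gR$ Bethe opers, which proves (iii).

Since $\mathsf M$ is free over $\mathsf A$, it is a maximal Cohen--Macaulay $\B$-module. By the Auslander--Buchsbaum formula it is locally free at the smooth points of $\Sigma$. Its fibers at the points lying over $\Omega$ are one-dimensional, and every component of $\Sigma$ contains an open set of such points. So its rank is one. The space of formal eigenfunctions with a given eigenvalue is dual to the fiber of $\mathsf M$ at that point of $\Sigma$, and it contains $\Psi_u\neq0$. This proves (iv).
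\end{proof}

\end{document}
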